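\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{{\cal L}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Ultrametric diffusion on the Farey tree: Exact survival exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avetisov and Nechaev modelled the sticking of trajectories of the standard map by ultrametric diffusion with barriers labelled by Farey fractions. Keeping only the Fibonacci paths of the tree, they estimated the survival exponent as $\nu_g=\ln2/\ln\varphi\approx1.44$, where $\varphi=(1+\sqrt5)/2$. We solve this model with all paths retained. The value $\nu_g$ is the lower edge of a continuous spectrum of exponents. If all paths have equal weight, almost every path has exponent $1.7494\ldots$, and the mean survival probability is asymptotic to $Ct^{-\nu}$ with $1.686<\nu<1.694$. Both exponents are given by exact formulas. If the rotation number is uniformly distributed, the mean decays with exponent exactly $2$. The results are theorems about the model; its correspondence with the standard map remains conjectural.
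\end{abstract}

\maketitle

\section{Introduction}

This paper determines the long-time decay of the survival probability $P(t)$ in the ultrametric model of the chaos border introduced by Avetisov and Nechaev \cite{AN}. The model is meant to describe the standard map
\begin{equation}
y_{t+1}=y_t-\frac{K}{2\pi}\sin2\pi x_t,\qquad x_{t+1}=x_t+y_{t+1}\mod1
\end{equation}
as $K$ increases to the value $K_g\approx0.9716$ at which the golden invariant curve breaks. It rests on three assumptions: i) metastable states form the boundary of a binary tree; ii) the rate of a jump between two states is set by the highest barrier separating them; iii) the barriers are labelled by fractions $p/q$, and the time needed to cross one is proportional to $q$.

A decay $P(t)\sim t^{-\nu}$ was first seen numerically in \cite{Karney,CS84}. Scaling at the critical golden curve suggests $\nu\approx3$ \cite{CS99}, which longer simulations did not confirm \cite{WHK}. The Markov tree of Meiss and Ott gives $1.96$ \cite{MO}. The best present estimate, $\nu\approx1.57$, comes from Markov trees with random scaling factors and from simulations \cite{CK,AFM}. Frahm and Shepelyansky measured $1.58$ for the standard map at $K_g$ and $1.70$ for the separatrix map \cite{FS}. None of these values has been proved for the maps themselves.

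For the ultrametric model the available result is the estimate
\begin{equation}
\nu_g=\frac{\ln2}{\ln\varphi}=1.4404\ldots,\qquad \varphi=\frac{1+\sqrt5}{2},
\end{equation}
of \cite{AN}, restated in \cite{Nechaev}. It was obtained by comparing the two extreme paths of the Farey tree and keeping the one with slower decay. There are, however, $2^n$ paths of length $n$, and those in between were not evaluated. Our aim is to evaluate all of them.

The answer is expressed through the growth rate of the moments of Farey denominators,
\begin{equation}
\kappa(\sigma)=\lim_{n\to\infty}\Big(\sum_{p/q\ {\rm at\ depth}\ n}q^{\sigma}\Big)^{1/n},
\qquad \chi=(\ln\kappa)'.
\label{kappa}
\end{equation}
We prove the following.
\begin{itemize}
\item Every exponent in $[\nu_g,\infty)$ occurs on some path. Only the countably many noble paths decay as slowly as a constant times $t^{-\nu_g}$. Every ensemble in which the weights of finite paths decrease exponentially has an exponent strictly above $\nu_g$.
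\item If paths are weighted by $q^s$ with $s>-2$, a typical path has exponent $\ln2/\chi(s)$.
\item For $s\ge-2$ the mean survival probability is asymptotic to $C_st^{-\nu(s)}$, where
\begin{equation}
\kappa\big(s+\nu(s)\big)=2\kappa(s).
\label{main}
\end{equation}
The estimate of \cite{AN} is the limit $s\to\infty$ of this formula.
\end{itemize}

The tools are known. The function $\kappa$ and the transfer operator of the Farey map are studied in \cite{PS,KS,BGI}, and the Gaussian law for $\ln q$ with equal weights is proved in \cite{BDS}. Our renewal argument follows the approach of Kesten \cite{Kesten} and Lalley \cite{Lalley}. What is new, to our knowledge, is the solution of the diffusion model.

\section{Dynamics on the boundary of the tree: one landscape {\em vs} all landscapes}

Take a binary tree with $2^N$ leaves. Give each inner vertex $v$ a barrier rate $k(v)$. If the lowest common vertex of two leaves is $v$, at height $\gamma$, the walker jumps between them at rate $2^{-\gamma}k(v)$.

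The generator is diagonalized in the usual way \cite{OS,ABKO}. The function equal to $+1$ on the leaves below one child of $v$, to $-1$ below the other, and to $0$ elsewhere is an eigenfunction. Its decay rate is $k(v)+\frac12\sum_uk(u)$, summed over the vertices $u$ above $v$. After normalization its square is $2^{-\gamma}$ on its support.

Let $k_n$ be the rate at height $n+1$ above the initial leaf. As $N\to\infty$, the probability of being at that leaf at time $t$, which is the survival probability of \cite{AN}, becomes
\begin{equation}
P(t)=\sum_{n\ge0}2^{-n-1}e^{-\lambda_nt},\qquad
\lambda_n=k_n+\frac12\sum_{m>n}k_m .
\label{P}
\end{equation}
We set $e^{-\lambda_nt}=0$ if $\lambda_n=\infty$.

A directed path $\omega$ in the Farey tree meets fractions with denominators $q_0<q_1<\dots$. Its landscape is
\begin{equation}
k_n=1/q_n ,
\label{rates}
\end{equation}
and we write $P_\omega$ for the corresponding function (\ref{P}). The Fibonacci path, with $q_n\asymp\varphi^n$, gives the ``linear'' landscape of \cite{AN}. The outermost path, with $q_n=n+2$, gives their ``logarithmic'' landscape.

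In \cite{AN} the contributions of the paths add up. To make this a normalized quantity we choose a probability measure $\mu$ on paths and put
\[
\langle P(t)\rangle=\int P_\omega(t)\,\mu(d\omega).
\]

The construction of \cite{AN} can also be read as a single transition matrix, in which each vertex of one Farey tree carries its own barrier and the initial leaf is random. Theorem~\ref{matrix} shows that this reading gives the same exponents as (\ref{rates}) with equal weights.

\section{The tree--like geometry and the Farey denominators}

A vertex at depth $n$ is an interval whose endpoints have denominators $a_n\le b_n$. It is labelled by their mediant, with denominator $q_n=a_n+b_n$. The root is $[0/1,1/1]$.

We write the letter $0$ if the next interval keeps the endpoint with denominator $a_n$, and the letter $1$ otherwise. At the root, $0$ means left. Paths are thus binary sequences. The sequence $111\ldots$ is a Fibonacci zigzag. The paths with finitely many zeros are the noble ones, that is, the principal and secondary Fibonacci sequences of \cite{AN}.

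Since $b_{n+1}=q_n$, the ratio $y_n=a_n/b_n$ satisfies $b_{n+1}=(1+y_n)b_n$. A letter $\epsilon$ sends $y_n$ to $\psi_\epsilon(y_n)$, where
\[
\psi_0(y)=\frac y{1+y},\qquad \psi_1(y)=\frac1{1+y}.
\]
Let a word $w$ of length $|w|=n$ act on $(a_0,b_0)=(y,1)$, with $y\in[0,1]$. Denote the result by $(A_w(y),Q_w(y))$ and put $\psi_w=A_w/Q_w$. Both $A_w$ and $Q_w$ are affine with nonnegative coefficients, and $|\psi_w'|=Q_w^{-2}$. For $y=1$ we write $a_w$, $b_w$, $y_w$.

If $Q_w=cy+d$, then $c/d$ is a fraction of the $n$th generation of the Stern--Brocot tree, so $c\le nd$. Also $y_w\ge1/(n+1)$, because each letter increases $1/y$ by at most one. Hence
\begin{equation}
Q_w'/Q_w\le n,\qquad \frac{b_w}{n+1}\le Q_w(y)\le b_w,\qquad \frac{b_w}{n+1}\le a_w\le b_w .
\label{dist}
\end{equation}

\begin{lemma}\label{zig}
Every path has $q_n\le F_{n+3}$, where $F_1=F_2=1$, with equality on the zigzag. There is $\theta<1$ such that a word of length $n$ with $j$ zeros has $b_w\le C\varphi^n\theta^{j/2}$. Consequently, for $s\ge0$,
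\begin{equation}
\varphi^{ns}\le\sum_{|w|=n}b_w^s\le C^s\varphi^{ns}(1+\theta^{s/2})^n .
\label{Z}
\end{equation}
\end{lemma}

\pf The first claim follows from $a_n\le b_{n-1}$. Put $V=b+a/\varphi$. The letter $1$ multiplies $V$ by $\varphi$. The letter $0$ multiplies it by $\varphi\,(1+\varphi y)/(\varphi+y)$. The last fraction increases with $y$ and equals $1$ at $y=1$. Let $\theta$ be its value at $y=3/4$, and call a zero costly if it acts on some $y\le3/4$.

For $n\ge1$, the inequality $y_n>3/4$ forces the previous letter to be $1$ and $y_{n-1}<1/3$. This in turn forces the letter before it to be $0$ and $y_{n-2}<1/2$. So every zero that is not costly, except an initial one, comes two steps after a costly zero. At least $(j-1)/2$ zeros are therefore costly, which bounds $b_w\le V$. Summing over words gives the upper bound in (\ref{Z}), and the zigzag gives the lower bound. \epf

For complex $z$ introduce the transfer operator
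\begin{equation}
\cL_zf(y)=(1+y)^z\big[f(\psi_0y)+f(\psi_1y)\big],\qquad
\cL_z^nf=\sum_{|w|=n}Q_w^z\,f\circ\psi_w .
\end{equation}
By (\ref{dist}), for real $\sigma$ we have $(\cL_\sigma^n1)^{1/n}\to\kappa(\sigma)$ uniformly on $[0,1]$.

We use Theorem 1.1 of Kesseb\"ohmer and Stratmann \cite{KS}. It states that
\[
p(\beta)=\lim_{n\to\infty}\frac1n\ln\sum_{|w|=n}(a_wb_w)^{-\beta}
\]
is convex, non-increasing and differentiable on $\mathbb R$, is real analytic for $\beta<1$, and vanishes for $\beta\ge1$. By (\ref{dist}), $\ln\kappa(\sigma)=p(-\sigma/2)$. In particular $\kappa=1$ on $(-\infty,-2]$.

Four values are explicit, because $\cL_\sigma$ has a positive polynomial eigenfunction when $\sigma=0,1,2,3$ (cf.\ \cite{BGI}):
\begin{equation}
\kappa(0)=2,\qquad\kappa(1)=3,\qquad\kappa(2)=\frac{5+\sqrt{17}}2,\qquad\kappa(3)=7 .
\label{values}
\end{equation}
Indeed, $\cL_01=2$ and $\cL_1(1+y)=3(1+y)$. For $\sigma=2,3$ put $U=(1+y)^\sigma$ and $W=1+y^\sigma$. Then $\cL_\sigma W=2U+W$, while $\cL_2U=4U+W$ and $\cL_3U=6U+3W$. The leading eigenvalues of these $2\times2$ matrices give (\ref{values}).

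Thus $\ln\kappa$ is convex and analytic on $(-2,\infty)$, and it is not affine there. Together with (\ref{Z}), this shows that $\chi$ increases strictly and continuously from $\chi(-2)=0$ to $\chi(\infty)=\ln\varphi$.

\begin{lemma}\label{spec}
Let $\sigma>-2$. On $C^1[0,1]$ the operator $\cL_\sigma$ has the simple eigenvalue $\kappa(\sigma)$, and the rest of its spectrum lies in a smaller disc. It has a positive eigenfunction $h_\sigma$ and a probability eigenmeasure $\rho_\sigma$, which we normalize by $\rho_\sigma(h_\sigma)=1$. For real $\tau\ne0$, the spectral radius of $\cL_{\sigma+i\tau}$ is less than $\kappa(\sigma)$.
\end{lemma}

\pf Put $z=\sigma+i\tau$ and $\kappa=\kappa(\sigma)$. Differentiating and using (\ref{dist}), we get
\[
\|(\cL_z^nf)'\|_\infty\le\|\cL_{\sigma-2}^n1\|_\infty\|f'\|_\infty
+n|z|\,\|\cL_\sigma^n1\|_\infty\|f\|_\infty .
\]
So the spectral radius is at most $\kappa$, and it equals $\kappa$ when $\tau=0$.

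Hennion's theorem \cite{Hennion} says the following. If $\|T^nf\|\le r_n\|f\|+R_n|f|$, and the unit ball of $\|\cdot\|$ is precompact in the weaker norm $|\cdot|$, then the essential spectral radius of $T$ is at most $\liminf r_n^{1/n}$. Here this bound is $\kappa(\sigma-2)<\kappa$. It therefore suffices to study eigenvalues of modulus $\kappa$.

The Schauder--Tychonoff theorem gives a probability eigenmeasure $\rho$ of $\cL_\sigma$. Integrating $\cL_\sigma^n1$ shows that its eigenvalue is $\kappa$. The intervals $\psi_w[0,1]$ with $|w|=n$ cover $[0,1]$ and have length at most $1/(n+1)$. Hence $\rho$ has full support, and $\{\psi_wy\}_w$ is dense for every $y$.

Suppose $\cL_zf=\zeta f$ with $|\zeta|=\kappa$ and $f\ne0$. Then $\cL_\sigma|f|\ge\kappa|f|$, and integration against $\rho$ shows that equality holds everywhere. A zero of $f$ at $y$ would propagate to all $\psi_wy$, so $f$ has no zeros. For $u=f/|f|$, equality in the triangle inequality gives
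\[
(1+y)^{i\tau}u(\psi_\epsilon y)=(\zeta/\kappa)\,u(y),\qquad\epsilon=0,1 .
\]
Taking $y=0$ and $\epsilon=0$ gives $\zeta=\kappa$.

If $\tau=0$, then $u$ is constant, so $f$ is a multiple of a positive function $h$. The eigenspace is one-dimensional, since no nonzero element of it vanishes anywhere. There is no Jordan block, because $\rho$ annihilates the range of $\cL_\sigma-\kappa$ but not $h$.

If $\tau\ne0$, evaluate the identity along the fixed point $1/\varphi$ of $\psi_1$ and the fixed point $1/\sqrt2$ of $\psi_1\circ\psi_0$. This gives $\varphi^{i\tau}=(1+\sqrt2)^{i\tau}=1$. A nonzero power of $\varphi$ would then lie in ${\mathbb Q}(\sqrt5)\cap{\mathbb Q}(\sqrt2)={\mathbb Q}$, which is impossible. \epf

By perturbation theory, the leading eigenvalue $\kappa(z)$ and its projector are analytic near each real $\sigma>-2$.

We can now define the ensembles. Weight the paths of length $N$ by $q_N^s$ and let $N\to\infty$. For $s>-2$, Lemma~\ref{spec} shows that the paths beginning with $w$ get the probability
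\begin{equation}
\mu_s[w]=\kappa(s)^{-|w|}\,b_w^s\,\frac{h_s(y_w)}{h_s(1)} .
\label{mu}
\end{equation}
The case $s=0$ gives equal weights. For $s=-2$ we use (\ref{mu}) with $h_{-2}(y)=1/y$, which satisfies $\cL_{-2}h_{-2}=h_{-2}$. Then $\mu_{-2}[w]=1/(a_wb_w)$ is the length of the Farey interval. So $\mu_{-2}$ is Lebesgue measure on rotation numbers.

Under $\mu_s$ the sequence $y_n$ is a Markov chain. From the state $y$ it chooses the letter $\epsilon$ with probability
\[
\frac{(1+y)^s\,h_s(\psi_\epsilon y)}{\kappa(s)\,h_s(y)} .
\]
We write $\E_y$ for the expectation when the chain starts at $y$, and $Q_m=\prod_{j<m}(1+y_j)$.

The last tool counts vertices by the size of their denominators rather than by their depth.

\begin{lemma}\label{ren}
For $\sigma>-2$ and $y\in[0,1]$, define a measure on $[0,1]\times(0,\infty)$ by
\[
M_t^y=\sum_w\kappa(\sigma)^{-|w|}Q_w(y)^\sigma\,\delta_{(\psi_wy,\;Q_w(y)/t)},
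\]
where the sum runs over all finite words.

(a) The mass of a strip $[0,1]\times[X,2X]$ is bounded uniformly in $t$, $X$ and $y$.

(b) Let $G$ be continuous, with $|G(y',x)|\le C\min(x^\delta,x^{-\delta})$ for some $\delta>0$. Then
\[
\lim_{t\to\infty}\int G\,dM_t^y=\frac{h_\sigma(y)}{\chi(\sigma)}\iint G(y',x)\,\rho_\sigma(dy')\,\frac{dx}x .
\]
\end{lemma}

\pf (a) Up to the factor $\max h_\sigma/\min h_\sigma$, this mass is the mean number of $m$ with $Q_m\in[tX,2tX]$, for the chain with parameter $\sigma$. Whatever the past, the next letter is $1$ with probability at least some $p_0>0$. After a letter $1$ we have $y\ge1/2$, so the following step multiplies $Q$ by at least $3/2$. Two such steps take $Q$ out of the strip. The mean number of visits is therefore at most $2/p_0+2$.

(b) Let $f\ge0$ be in $C^1$, and put
\[
B(x)=\sum_{Q_w(y)\le x}\kappa(\sigma)^{-|w|}Q_w(y)^{\sigma+1}f(\psi_wy).
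\]
For ${\rm Re}\,z>1$,
\[
\int x^{-z}\,dB(x)=\big(1-\cL_{\sigma+1-z}/\kappa(\sigma)\big)^{-1}f(y).
\]
By Lemma~\ref{spec}, this function continues holomorphically across ${\rm Re}\,z=1$, except at $z=1$. There it has at most a simple pole, with residue $c=h_\sigma(y)\rho_\sigma(f)/\chi(\sigma)$.

Since $B$ is nondecreasing, the Wiener--Ikehara theorem gives $B(x)/x\to c$. Therefore
\[
\int_{x\le X}xf(y')\,dM_t^y=B(tX)/t\to cX\qquad\mbox{for every }X>0 .
\]
This proves (b) for compactly supported $G$. Part (a) controls the remaining strips. \epf

\section{Survival probability}

We first locate the estimate of \cite{AN} among the individual paths. Let $P_g$ denote $P_\omega$ for the zigzag.

\begin{theorem}\label{paths}
(a) Every path satisfies $P_\omega\le P_g$. Moreover $t^{\nu_g}P_g(t)=\Phi(\ln t)+o(1)$, where $\Phi$ is positive, nonconstant and periodic. If $\omega$ is noble, then $P_\omega\asymp t^{-\nu_g}$. Otherwise $P_\omega=o(t^{-\nu_g})$.

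(b) For $0<v<\infty$, we have $P_\omega(t)=t^{-v+o(1)}$ if and only if $n^{-1}\ln q_n\to(\ln2)/v$.

(c) Suppose an ensemble satisfies $\mu[w]\le C2^{-d|w|}$ for some $d>0$. Then $\langle P(t)\rangle=O(t^{-v})$ for some $v>\nu_g$ depending only on $d$.
\end{theorem}

\pf (a) The inequality follows from $q_n\le F_{n+3}$. On the zigzag, $\varphi^n\lambda_n$ tends to a constant $A>0$. Since $2^{-n}=\varphi^{-n\nu_g}$, dominated convergence gives the asymptotics with
\[
\Phi(x)=\frac12\sum_{n\in\mathbb Z}(e^x\varphi^{-n})^{\nu_g}\exp(-Ae^x\varphi^{-n}).
\]
The Fourier coefficients of $\Phi$ are nonzero multiples of $\Gamma(\nu_g+2\pi im/\ln\varphi)$, $m\in\mathbb Z$. So $\Phi$ is not constant.

On a noble path $q_n\ge cF_{n+3}$ for some $c>0$, so $P_\omega(t)\ge P_g(t/c)$. On any other path, Lemma~\ref{zig} shows that for each $\delta>0$ we have $q_n\le\delta F_{n+3}$ from some $n_0$ on. Then $P_\omega(t)\le e^{-t/q_{n_0}}+P_g(t/\delta)$, and hence $\limsup t^{\nu_g}P_\omega\le\delta^{\nu_g}\max\Phi$. Let $\delta\to0$.

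(b) Put $n(T)=\min\{n:q_n\ge T\}$ and $\ell=(\ln t)^2$. Since $\lambda_n\ge1/q_n$, every path satisfies
\begin{equation}
P_\omega(t)\le e^{-\ell}+2^{-n(t/\ell)} .
\label{up}
\end{equation}

Suppose now that $\liminf n^{-1}\ln q_n>0$. For a large constant $C$, the terms of $\lambda_n$ with $m>Cn$ sum to $O(\varphi^{-n})=O(1/q_n)$. Each remaining term is at most $1/q_n$. Thus $\lambda_n=O(n/q_n)$. Keeping only the term $n=n(t\ell)=O(\ln t)$ in (\ref{P}), we get for large $t$
\begin{equation}
P_\omega(t)\ge(2e)^{-1}\,2^{-n(t\ell)} .
\label{low}
\end{equation}

The condition $n^{-1}\ln q_n\to(\ln2)/v$ is equivalent to $n(T)\sim v\log_2T$. By (\ref{up}) and (\ref{low}), it implies $P_\omega=t^{-v+o(1)}$. Conversely, if $P_\omega=t^{-v+o(1)}$, then (\ref{up}) gives $n(T)=O(\ln T)$. So (\ref{low}) also applies, and the two bounds force $n(T)\sim v\log_2T$.

(c) Choose $s\ge2$ with $1+\theta^{s/2}<2^d$. By (\ref{Z}), there is $\varphi_1\in(1,\varphi)$ with $\sum_{|w|=n}\mu[w]b_w^s\le C'\varphi_1^{ns}$. Choose $v\in(\nu_g,2)$ with $\varphi_1^v<2$. We have $\lambda_n\ge1/(2b_n)$ and $e^{-x}\le C''x^{-v}$. Jensen's inequality then gives
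\[
\langle P(t)\rangle\le{\rm const}\cdot t^{-v}\sum_n2^{-n}\Big(\sum_{|w|=n}\mu[w]b_w^s\Big)^{v/s}=O(t^{-v}).
\]
\epf

An ensemble with an atom on a noble path does have the exponent $\nu_g$. The ensembles $\mu_s$ behave differently. In the next theorem, two paths whose longest common beginning has $n$ letters are at distance $2^{-n}$.

\begin{theorem}\label{typ}
Let $s>-2$ and $\nu_{\rm typ}(s)=\ln2/\chi(s)$. Then $P_\omega(t)=t^{-\nu_{\rm typ}(s)+o(1)}$ for $\mu_s$-almost every path, and in distribution
\begin{equation}
\frac{\ln P_\omega(t)+\nu_{\rm typ}(s)\ln t}{\sqrt{\ln t}}\ \longrightarrow\
{\cal N}\Big(0,\ \frac{(\ln2)^2\chi'(s)}{\chi(s)^3}\Big).
\label{clt}
\end{equation}
The set of all paths with this exponent has Hausdorff dimension
\[
D(s)=\frac{\ln\kappa(s)-s\chi(s)}{\ln2}>0 .
\]
As $s$ varies, $\nu_{\rm typ}(s)$ takes every value in $(\nu_g,\infty)$.
\end{theorem}

\pf By (\ref{mu}) and Lemma~\ref{spec}, uniformly for complex $z$ near $0$,
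\[
\int b_n^z\,d\mu_s=\frac{\cL_{s+z}^nh_s(1)}{\kappa(s)^nh_s(1)}
=\Big(\frac{\kappa(s+z)}{\kappa(s)}\Big)^n\big(c(z)+O(r^n)\big).
\]
Here $r<1$, and $c$ is analytic with $c(0)=1$. For small real $z$, Chernoff's bound and the Borel--Cantelli lemma give $n^{-1}\ln b_n\to\chi(s)$ almost surely. Theorem~\ref{paths}(b) then gives the exponent.

Taking $z=i\xi/\sqrt n$ shows that $(\ln b_n-n\chi(s))/\sqrt n$ tends in law to ${\cal N}(0,\chi'(s))$. Since $n(T)\le n$ if and only if $b_{n+1}\ge T$, it follows that
\[
\frac{n(T)-\ln T/\chi(s)}{\sqrt{\ln T}}\ \longrightarrow\ {\cal N}\big(0,\chi'(s)/\chi(s)^3\big).
\]
Replacing $T=t$ by $t\ell^{\pm1}$ does not change this limit. Almost surely, $e^{-\ell}$ is negligible in (\ref{up}). So (\ref{up}) and (\ref{low}) enclose the left side of (\ref{clt}) between two variables with the stated limit.

By Theorem~\ref{paths}(b) and (\ref{mu}), the measure $\mu_s$ has local dimension $D(s)$ at every path with exponent $\nu_{\rm typ}(s)$. These paths have full measure, so Billingsley's lemma gives the dimension. The function $D$ is nonnegative and satisfies $D'=-s\chi'/\ln2$. It is thus strictly increasing for $s<0$ and strictly decreasing for $s>0$, and hence positive. The last claim follows from the range of $\chi$. \epf

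The dimension formula is the counterpart, in the tree metric, of the Stern--Brocot spectrum of \cite{KS}.

For $s=0$ we have $h_0=1$, and $\rho_0$ is Minkowski's question mark measure. First-order perturbation theory gives $\chi(0)=\int\ln(1+y)\,d\rho_0$. By Kinney's formula \cite{Kinney}, the Hausdorff dimension of $\rho_0$ is $\ln2/(2\chi(0))$. Its value $0.874716\ldots$ is rigorously bounded in \cite{Mantica}. Hence
\begin{equation}
\nu_{\rm typ}(0)=2\dim_H\rho_0=1.74943\ldots
\label{nutyp}
\end{equation}
It is proved in \cite{BDS} that $\chi'(0)>0$. With their values $\chi(0)\approx0.396212$ and $\sqrt{\chi'(0)}\approx0.148905$, the variance in (\ref{clt}) is about $0.17$.

We come to the main result, the sum over all paths.

\begin{theorem}\label{mean}
For every $s\ge-2$, equation (\ref{main}) has a unique solution $\nu(s)$, and
\[
\langle P(t)\rangle_s=\big(C_s+o(1)\big)\,t^{-\nu(s)},\qquad0<C_s<\infty .
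\]
The function $\nu(s)$ decreases strictly and continuously from $\nu(-2)=2$ to $\nu(\infty)=\nu_g$. For $s>-2$ it satisfies $\nu(s)<\nu_{\rm typ}(s)$.
\end{theorem}

\pf Equation (\ref{main}) says that $\int_s^{s+\nu}\chi=\ln2$. The claims about $\nu(s)$ follow from the monotonicity and range of $\chi$, together with $\kappa(0)=2\kappa(-2)$. Write $\nu=\nu(s)$ and $\sigma=s+\nu$.

Given the first $n$ letters of the path, $b_n\lambda_n$ is distributed as
\[
\Lambda=\frac1{Q_1}+\frac12\sum_{m\ge2}\frac1{Q_m}\ \ge\ \frac12
\]
for the chain with parameter $s$ started at $y_n$. Put $\Psi(y,u)=\E_ye^{-u\Lambda}$.

We check that $\Psi$ is continuous and positive. If $\Lambda$ is truncated, the expectation becomes a finite sum of continuous functions. So it suffices to show that $\sum_m\E_yQ_m^{-1}$ converges locally uniformly in $y$. For $s>-2$,
\[
\E_yQ_m^{-1}=\frac{\cL_{s-1}^mh_s(y)}{\kappa(s)^mh_s(y)}\le Cr^m,\qquad r<1,
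\]
uniformly on $[0,1]$, because $\kappa(s-1)<\kappa(s)$. For $s=-2$ and $y\in(0,1]$, we use $A_w(y)\ge ya_w$ and $Q_w(y)\ge yb_w$ to get
\[
\E_yQ_m^{-1}=\sum_{|w|=m}\frac y{A_w(y)Q_w(y)^2}\le y^{-2}\sum_{|w|=m}\frac1{a_wb_w^2}.
\]
This is summable in $m$, because each pair $a\le b$ arises from at most two words and $\sum_{a\le b}1/(ab^2)<\infty$.

By (\ref{P}) and (\ref{mu}),
\[
\langle P(t)\rangle_s=\frac1{2h_s(1)}\sum_w\big(2\kappa(s)\big)^{-|w|}\,b_w^s\,h_s(y_w)\,\Psi(y_w,t/b_w).
\]
Since $2\kappa(s)=\kappa(\sigma)$, this can be written with the measure of Lemma~\ref{ren}:
\begin{equation}
t^\nu\langle P(t)\rangle_s=\frac1{2h_s(1)}\int h_s(y)\,x^{-\nu}\,\Psi(y,1/x)\,dM_t^1(y,x).
\label{key}
\end{equation}
The integrand is at most $h_s(y)x^{-\nu}e^{-1/(2x)}$. For $s>-2$, Lemma~\ref{ren}(b) applies directly. Performing the $x$ integral gives the limit
\begin{equation}
C_s=\frac{\Gamma(\nu)\,h_\sigma(1)}{2\chi(\sigma)\,h_s(1)}\int h_s(y)\,\E_y[\Lambda^{-\nu}]\,\rho_\sigma(dy).
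\label{C}
\end{equation}

For $s=-2$ we have $\sigma=0$, and we must control the factor $1/y$ near $y=0$. Write $w=w'0^j$, where $w'$ is empty or ends with $1$. Then $y_{w'}\ge1/2$, so
\[
\frac1{y_w}=j+\frac1{y_{w'}}\le j+2,\qquad b_{w'}\le b_w\le(j+1)\,b_{w'} .
\]
By Lemma~\ref{ren}(a), the words with a given $j$ contribute at most $C(j+2)2^{-j}\ln(j+2)$ to the integral of $1/y$ over any strip $[0,1]\times[X,2X]$.

The region $y<\delta$ involves only $j>1/\delta-2$. Its contribution to (\ref{key}) therefore tends to zero with $\delta$, uniformly in $t$. Apply Lemma~\ref{ren}(b) with a continuous cutoff near $y=0$, and then remove the cutoff. This gives (\ref{C}) again, with a finite value. \epf

For equal weights, (\ref{main}) reads $\kappa(\nu)=4$. By (\ref{values}) the root lies in $(1,2)$. On this interval the convex function $\ln\kappa$ lies below its chord over $[1,2]$, and above the extension of its chord over $[2,3]$. With $\kappa_2=(5+\sqrt{17})/2$, this gives
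\begin{equation}
1.686<1+\frac{\ln(4/3)}{\ln(\kappa_2/3)}\ \le\ \nu(0)\ \le\ 2-\frac{\ln(\kappa_2/4)}{\ln(7/\kappa_2)}<1.694 .
\label{numean}
\end{equation}

It remains to treat the single transition matrix mentioned in Section II. Take the Farey tree with $2^N$ leaves, and give the vertex $p/q$ the rate $k=q$, so that the barriers grow towards the root. Choose the initial leaf uniformly at random. Measure time in units for which the lowest barrier above this leaf has rate one. Then $k_n=q_{N-1-n}/q_{N-1}$. On the zigzag this tends to $\varphi^{-n}$, which is again the linear landscape of \cite{AN}.

\begin{theorem}\label{matrix}
As $N\to\infty$, the survival probability for this matrix converges in law, at each $t$, to a random function $P(t)$. Almost surely $P(t)=t^{-\nu_{\rm typ}(0)+o(1)}$. Its mean is $(C+o(1))\,t^{-\nu(0)}$ with $0<C<\infty$.
\end{theorem}

\pf Renumber the depths so that $N-1$ becomes $0$, and take independent fair letters $\epsilon_j$, $j\le0$. Then
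\[
k_n=\prod_{-n<j\le0}(1+y_j)^{-1}.
\]
The intervals $\psi_w[0,1]$ shrink uniformly. So, as $N\to\infty$, the $y_j$ converge to a stationary ergodic chain with marginal $\rho_0$.

Let $w$ be the word formed by the last $n$ letters, and let $y=y_{-n}$. Then
\begin{equation}
\frac1{k_n}=Q_w(y)\,\frac{1+\psi_wy}{1+y}.
\label{kn}
\end{equation}
Since $\kappa(-1)<2$, we get $\E k_n\le Cr^n$ with $r<1$, uniformly in $N$. Hence each $\lambda_n$ converges in $L^1$, and the survival probability converges to (\ref{P}) with the limiting rates.

By the ergodic theorem, $-n^{-1}\ln k_n\to\int\ln(1+y)\,d\rho_0=\chi(0)$. The bounds (\ref{up}) and (\ref{low}) hold with $1/k_n$ in place of $q_n$, and they give the almost sure exponent.

For the mean, put $\Lambda'=\lambda_n/k_n\ge1$. The pair $(y,\Lambda')$ depends only on the letters $\epsilon_j$ with $j\le-n$, and its law does not depend on $n$. Average first over $w$, using (\ref{kn}). With $\sigma=\nu(0)$, so that $\kappa(\sigma)=4$, we obtain
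\[
t^\sigma\,\E P(t)=\frac12\,\E\int x^{-\sigma}\exp\Big(-\frac{\Lambda'(1+y)}{x(1+y')}\Big)\,dM_t^y(y',x).
\]
By Lemma~\ref{ren}(b), the inner integral has a positive limit. Its integrand is at most $x^{-\sigma}e^{-1/(2x)}$, so by Lemma~\ref{ren}(a) it is uniformly bounded. Dominated convergence completes the proof. \epf

\section{Conclusion}

The estimate $\nu\approx1.44$ of \cite{AN} is exact for the noble paths and bounds the decay on all others. It is not the exponent of the tree as a whole. With equal weights, a typical path has the exponent (\ref{nutyp}), about $1.749$. The mean is carried by rare paths and has the exponent (\ref{numean}), about $1.69$. The log-periodic modulation of the Fibonacci landscape disappears in the mean, and the Gaussian fluctuations (\ref{clt}) of $\ln P$ grow without bound.

We have not determined the exponent of the standard map itself. Its reduction to ultrametric diffusion is a conjecture of \cite{AN}, which we do not prove. Our theorems therefore do not replace the estimate $1.57$ of \cite{CK,AFM} for that map.

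They do show what a test of the conjecture requires. By Theorem~\ref{mean}, each exponent in $(\nu_g,2]$, including $1.57$, arises from exactly one ensemble $\mu_s$. Agreement of a single exponent is thus no evidence for the model until the weights of the paths are known. It would be useful to measure, or derive, the weights with which trapped trajectories visit the Farey resonances. If they have the form $q^s$, equation (\ref{main}) predicts the exponent with no free parameter.

\end{document}
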